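\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\BW}{\overline{W}}
\newcommand{\BX}{\overline{X}}
\newcommand{\BE}{\overline{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\blam}{\bar\lambda}
\newcommand{\bpi}{\bar\pi}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\LGr}{\mathsf{SGr}}
\DeclareMathOperator{\Fl}{\mathsf{Fl}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
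\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[K\"uchle fivefolds of type c5 via two pairings]
{K\"uchle fivefolds of type c5 via the kernels of two pairings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kuznetsov's theorem that the blowup of a K\"uchle
fivefold of type $(c5)$ along a flag threefold is also the blowup of a
hyperplane section of the Lagrangian Grassmannian $\LGr(3,6)$ along a scroll
over a sextic del Pezzo surface. Both blowups come from one elementary lemma
on the left and right kernels of a pairing of vector bundles. We also show
that the last of the four generality assumptions of the theorem follows from
the first three.
\end{abstract}

\maketitle

\section{Introduction}

Few Fano fourfolds of Picard number one are known to share with the cubic
fourfold a Hodge structure of K3 type; see \cite{Fat} for a survey. One such
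family carries the label $(c5)$ in K\"uchle's list \cite{Kuc}. Its members are
hyperplane sections of the fivefolds
\[
X=\{\,U_3\subset W \mid \mu|_{U_3}=0,\ \lambda(\bw3U_3,-)=0\,\}\subset\Gr(3,W),
\]
where $W$ is a vector space of dimension $7$ with a $4$-form $\lambda$ and a
$2$-form $\mu$.

The geometry of these fivefolds was worked out by Kuznetsov. Under four
explicit assumptions on $(\lambda,\mu)$ he constructed in
\cite[Theorem~4.2]{K} two blowups
\[
\xymatrix{
&& \tX \ar[dl]_{\pi} \ar[dr]^{\bpi} \\
F \ar@{^{(}->}[r] & X && \BX & Z \ar@{_{(}->}[l]
}
\]
where $\BX$ is a hyperplane section of $\LGr(3,6)$, the center $F$ is the flag
threefold, and the center $Z$ is a scroll over a del Pezzo surface of degree
$6$. He then used them to compute the integral Chow motive of $X$.

Most of the work in \cite{K} goes into the degeneracy loci of a morphism of
vector bundles on $\BX$. They are first described on a hyperplane section of
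$\Gr(4,7)$, by means of the adjoint variety of the group $\mathbb{G}_2$ and the
fact that it contains no planes \cite[Proposition~4.5]{K}. The rank of the
morphism on $Z$ is then found by splitting it into two components, computing
the cokernel of one, which is supported on two rational curves, and studying
the other along these curves \cite[Section~4.5 and Lemma~3.11]{K}.

We prove the same theorem without either step. The form $\mu$ on $X$ and the
form $\lambda$ on $\BX$ each give a pairing between vector bundles of ranks $4$
and $3$. By their very definitions, the projectivized left kernel is $\tX$ in
both cases, and the projectivized right kernels are $F$ and $Z$. Gaussian
elimination shows that the left kernel is the blowup along the right kernel as
soon as the latter is a smooth threefold that maps injectively to the base. So
no degeneracy locus has to be computed. The analysis just described is replaced
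by the injectivity of $Z\to\BX$ on points, which takes a few lines in the dual
space (Lemma~\ref{lemma:injective}). We also dispense with the homological
blowup lemma \cite[Lemma~2.1]{K}, with the base change from the odd symplectic
Grassmannian, and with the computation of the matrix of $\mu$ and its minors
\cite[Lemma~3.10]{K}.

The objects in the proof are Kuznetsov's. The variety $\tX$, the two pairings,
the standard basis, Lemmas~\ref{lemma:segre} and~\ref{lemma:u4}, and the
descriptions of $F$ and $Z$ through $\PP^2\times\PP^2$ all come from \cite{K};
we prove everything we need about them. Using the projectivized kernels of a
morphism and of its transpose together is a standard device, see for instance
\cite{JL}, and a right kernel like our first one appears in
\cite[Section~5]{K26}. Apart from textbook material, we quote only the
classical description of a general $4$-form in dimension $7$, and it serves
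only to put the assumptions in coordinates.

Section~\ref{section:prelim} contains the lemma on kernels.
In Section~\ref{section:forms} we state the assumptions and collect the linear
algebra. The theorem is stated and proved in Section~\ref{section:main}.
In Section~\ref{section:smooth}, which the proof does not use, we show that the
fourth assumption, the smoothness of $\BX$, is redundant. This possibility was
raised and left open in \cite[Section~3.3]{K}.

\section{Preliminaries}\label{section:prelim}

\subsection{Conventions}

The base field $\kk$ is algebraically closed of characteristic $0$. Projective
spaces and bundles parameterize lines. The symbol $U_k$ stands for a subspace of
dimension $k$, $\cU_k$ for the corresponding tautological bundle, and $U^\perp$
for the annihilator of $U$ in the dual space. The basis dual to $(e_i)$ is
$(x_i)$, and $e_{ij}=e_i\wedge e_j$, $x_{ijk}=x_i\wedge x_j\wedge x_k$, and so
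on. A skew form {\sf annihilates} $U_k$ if its contraction with $\bw{k}U_k$ is
zero.

Loci in flag varieties defined by the vanishing of forms are regarded as zero
schemes. Their $T$-points are thus the flags of subbundles on $T$ that satisfy
the same conditions. Whenever we identify two such schemes, the argument is to
be read for subbundles on an arbitrary $T$, with bases chosen locally.

\subsection{A lemma on two kernels}

Let $\varphi\colon\cE\otimes\cG\to\cO_Y$ be a pairing of vector bundles on a
$\kk$-scheme $Y$ of finite type. Its {\sf left} and {\sf right kernel schemes}
are
\[
\tY=\{[u]\mid\varphi(u,-)=0\}\subset\PP_Y(\cE),
\qquad
C=\{[v]\mid\varphi(-,v)=0\}\subset\PP_Y(\cG).
\]

\begin{lemma}\label{lemma:kernels}
Let $\cE$ and $\cG$ have ranks $r+1$ and $r$. Suppose that all irreducible
components of $Y$ have dimension at least $n$, that $C$ is smooth of pure
dimension $n-2$, and that $C\to Y$ is injective on closed points. Then
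$C\to Y$ is a closed embedding, $Y$ is smooth of dimension $n$ along $C$, and
$\tY\to Y$ is the blowup with center $C$.
\end{lemma}

\begin{proof}
The fiber of $C$ over $y$ is the projectivized right kernel of $\varphi_y$, so
by injectivity $\varphi$ has rank at least $r-1$ everywhere. The claims are
local on $Y$, so after row and column operations we may assume that
\[
\varphi(u,v)=u_1v_1+\dots+u_{r-1}v_{r-1}+(su_r+tu_{r+1})v_r
\]
for some functions $s,t$ on $Y$. Then, as schemes,
\[
C=\{s=t=0\}\subset Y,
\qquad
\tY=\{su_r+tu_{r+1}=0\}\subset Y\times\PP^1.
\]
At a closed point $y\in C$ we have $\dim T_yY\le\dim T_yC+2=n\le\dim_yY$. Hence
$Y$ is smooth of dimension $n$ at $y$, and $s,t$ are part of a regular system of
parameters. So the equation of $\tY$ is the usual equation of the blowup.
\end{proof}

\section{The skew forms and the generality assumptions}\label{section:forms}

\subsection{A 3-form in dimension 6}

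Let $\BW=A_1\oplus A_2$ and $\BW^\vee=B_1\oplus B_2$, where
\begin{gather*}
A_1=\langle e_1,e_2,e_3\rangle,\qquad A_2=\langle e_4,e_5,e_6\rangle,\\
B_1=\langle x_1,x_2,x_3\rangle,\qquad B_2=\langle x_4,x_5,x_6\rangle,
\end{gather*}
and put $\blam=x_{123}+x_{456}$.

\begin{lemma}\label{lemma:segre}
The scheme of $2$-subspaces $P\subset\BW$ annihilated by $\blam$ is
$\PP(A_1)\times\PP(A_2)$. The scheme of $2$-subspaces $R\subset\BW^\vee$ with
$\bw2R\wedge\blam=0$ is $\PP(B_1)\times\PP(B_2)$. In both cases a pair of lines
corresponds to its sum.
\end{lemma}

\begin{proof}
Contraction with $\blam$ on $\bw2\BW=\bw2A_1\oplus(A_1\otimes A_2)\oplus\bw2A_2$
has kernel $A_1\otimes A_2$. Similarly, the wedge product with $\blam$ on
$\bw2\BW^\vee$ has kernel $B_1\otimes B_2$. On each of these spaces of matrices
the Pl\"ucker equations $\omega\wedge\omega=0$ are the $2\times2$ minors, which
define the Segre variety.
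\end{proof}

\subsection{The assumptions and a standard basis}

Let $\dim W=7$, and let $\lambda\in\bw4W^\vee\simeq\bw3W$ and
$\mu\in\bw2W^\vee$. The following facts are classical, see \cite[\S5]{SK}. The
group $\GL(W)$ has an open orbit in $\bw4W^\vee$. It consists of the forms that
can be written in some basis $e_0,\dots,e_6$ as
\begin{equation}\label{eq:lambda}
\lambda=x_0\wedge\blam+\lambda',
\qquad
\lambda'=x_{2345}+x_{1346}+x_{1256}.
\end{equation}
The identity component $\mathbb{G}_2$ of the stabilizer of such a form preserves
a smooth quadric $\mathbf{Q}_\lambda\subset\PP(W)$ and acts transitively on its
complement, which contains $[e_0]$.

The four assumptions below are those of \cite[Section~3.3]{K}.

\begin{assumption}\label{as:1}
The form $\lambda$ lies in the open orbit, $\mu$ has rank $6$, and the point
$\Ker\mu$ does not lie on $\mathbf{Q}_\lambda$.
\end{assumption}

By transitivity we can choose the basis in \eqref{eq:lambda} so that
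$\Ker\mu=\kk e_0$. Then $W=\kk e_0\oplus\BW$ and $\mu$ is a symplectic form on
$\BW$. Define skew forms $\alpha,\beta$ on $\BW^\vee=e_0^\perp$ by
\[
f\wedge g\wedge\lambda'=\alpha(f,g)\,x_{123456},
\qquad
f\wedge g\wedge\mu^2=\beta(f,g)\,x_{123456}.
\]
They restrict to pairings between $B_1$ and $B_2$. Under the isomorphisms
$\bw2A_i\simeq B_i$ given by $\blam$, these are the pairings between $\bw2A_1$
and $\bw2A_2$ given by $\lambda'$ and $\mu^2$.

\begin{assumption}\label{as:2}
The polynomial $\det(t\alpha+\beta\colon B_1\to B_2^\vee)$ has three distinct
roots.
\end{assumption}

The form $\alpha=e_{16}+e_{25}+e_{34}$ identifies $B_2$ with $B_1^\vee$. The
resulting action of $\SL(B_1)$ on $\kk x_0\oplus B_1\oplus B_2$, trivial on
$x_0$, preserves $\lambda$ and conjugates the endomorphism $\alpha^{-1}\beta$ of
$B_1$. This endomorphism has distinct eigenvalues $K_1,K_2,K_3$, so we can make
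it diagonal while keeping \eqref{eq:lambda}. Then
\begin{equation}\label{eq:beta}
\begin{aligned}
\beta={}&K_1e_{16}+K_2e_{25}+K_3e_{34}\\
&+(M_1e_{23}-M_2e_{13}+M_3e_{12})+(M_4e_{56}-M_5e_{46}+M_6e_{45})
\end{aligned}
\end{equation}
for some $M_j\in\kk$. With these signs, $K_i$ and $M_j$ are the coefficients of
$\mu^2$ that have the same names in \cite{K}.

\begin{assumption}\label{as:3}
All the $K_i$ and all the $M_j$ are nonzero.
\end{assumption}

\begin{assumption}\label{as:4}
The hyperplane section $\BX=\{L\mid\blam|_L=0\}$ of the Lagrangian Grassmannian
$\LGr_\mu(3,\BW)$ is smooth.
\end{assumption}

\begin{lemma}\label{lemma:dual}
Suppose that Assumptions~\ref{as:1}--\ref{as:3} hold.

\noindent$(a)$ The form $\beta$ is symplectic, and a $3$-subspace $L\subset\BW$
is Lagrangian for $\mu$ if and only if $L^\perp$ is Lagrangian for $\beta$.

\noindent$(b)$ The pairing between $A_1$ and $A_2$ given by $\mu$ is
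nondegenerate.
\end{lemma}

\begin{proof}
Write $\mu^3=3\kappa\,x_{123456}$, so that $\kappa\ne0$. Contracting the
equality $g\wedge\mu^3=0$ with a vector $v$ gives
\[
\beta(g,\mu(v,-))=\kappa\,g(v)
\qquad\text{for all $g\in\BW^\vee$, $v\in\BW$.}
\]
Thus $\beta$ is nondegenerate, and $L^\perp$ and $\mu(L,-)$ are the
$\beta$-orthogonals of each other. So both conditions in $(a)$ say that
$\mu(L,-)=L^\perp$.

If $v\in A_1$ and $\mu(v,A_2)=0$, then $\mu(v,-)$ lies in $B_1$, and by the same
formula it is $\beta$-orthogonal to $B_2$. Since all $K_i$ are nonzero,
$\mu(v,-)=0$, and so $v=0$.
\end{proof}

\section{The two blowups}\label{section:main}

\subsection{The main theorem}

Recall that $X\subset\Gr(3,W)$ is the scheme of $\mu$-isotropic $3$-subspaces
annihilated by $\lambda$.

\begin{theorem}[{Kuznetsov \cite[Theorem~4.2]{K}}]\label{theorem:main}
Under Assumptions~\ref{as:1}--\ref{as:4} the scheme $X$ is a smooth fivefold,
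and there is a diagram of smooth projective varieties
\[
\xymatrix{
& E \ar[dl] \ar@{^{(}->}[r] & \tX \ar[dl]_{\pi} \ar[dr]^{\bpi}
& \BE \ar@{_{(}->}[l] \ar[dr] \\
F \ar@{^{(}->}[r] & X && \BX & Z \ar@{_{(}->}[l]
}
\]
in which
\begin{itemize}
\item $\pi$ is the blowup with center $F\simeq\Fl(1,2;A_1)\simeq\Fl(1,2;A_2)$
and exceptional divisor $E$;
\item $\bpi$ is the blowup with center $Z$ and exceptional divisor $\BE$;
\item $Z$ is a scroll over a del Pezzo surface $S$ of degree $6$, that is, a
$\PP^1$-bundle over $S$ whose fibers are lines on $\BX$.
\end{itemize}
\end{theorem}

We define the three remaining vertices as schemes of subspaces of $W$:
\begin{align*}
F&=\{\,U_3\in X\mid e_0\in U_3\,\},\\
\tX&=\{\,U_3\subset U_4\mid \mu|_{U_4}=0,\ \text{$\lambda$ annihilates $U_3$}\,\},\\
Z&=\{\,U_4\subset U_5\mid \mu|_{U_4}=0,\ \lambda|_{U_5}=0\,\}.
\end{align*}
The variety $\BX$ has a description of the same kind.

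\begin{lemma}\label{lemma:u4}
The map $L\mapsto\kk e_0\oplus L$ identifies $\LGr_\mu(3,\BW)$ with the scheme
of $\mu$-isotropic $4$-subspaces of $W$, and $\BX$ with
$\{\,U_4\mid\mu|_{U_4}=0,\ \lambda|_{U_4}=0\,\}$.
\end{lemma}

\begin{proof}
If $U_4$ is an isotropic subbundle, then $\mu$ maps it to the rank $3$ bundle
$U_4^\perp$. This map is surjective, since on each fiber its kernel lies in
$\kk e_0$. Its kernel is therefore a line subbundle killed by $\mu$, hence
spanned by $e_0$. So $U_4=\kk e_0\oplus L$ with $L\subset\BW$ Lagrangian. The
converse is clear, and $\lambda|_{U_4}=x_0\wedge\blam|_L$.
\end{proof}

We let $\pi\colon\tX\to X$ send a flag to $U_3$, and we let
$\bpi\colon\tX\to\BX$ and $Z\to\BX$ send a flag to $U_4$. The map $\bpi$ lands
in $\BX$ because $\bw4U_4=\bw3U_3\wedge U_4$.

\subsection{The two centers}

\begin{lemma}\label{lemma:f}
We have $F\simeq\Fl(1,2;A_1)\simeq\Fl(1,2;A_2)$.
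\end{lemma}

\begin{proof}
A subspace $U_3=\kk e_0\oplus P$ with $P\subset\BW$ lies in $X$ if and only if
$\blam$ annihilates $P$ and $\mu|_P=0$. By Lemma~\ref{lemma:segre}, $F$ is the
divisor $\mu(a_1,a_2)=0$ in $\PP(A_1)\times\PP(A_2)$. By
Lemma~\ref{lemma:dual}$(b)$, this is the flag variety of $A_1$, and also of
$A_2$.
\end{proof}

\begin{lemma}\label{lemma:z}
The scheme $Z$ is a $\PP^1$-bundle over a smooth del Pezzo surface $S$ of degree
$6$, and its fibers map to lines on $\BX$.
\end{lemma}

\begin{proof}
Pass to the annihilators $R=U_5^\perp$ and $N=U_4^\perp$. By
Lemmas~\ref{lemma:u4} and~\ref{lemma:dual}$(a)$, the condition $\mu|_{U_4}=0$
says that $N$ is a $\beta$-Lagrangian subspace of $\BW^\vee$; it forces
$\beta|_R=0$. The condition $\lambda|_{U_5}=0$ says that $\bw2R\wedge\lambda=0$,
which by \eqref{eq:lambda} means $\bw2R\wedge\blam=0$ and $\alpha|_R=0$. So by
Lemma~\ref{lemma:segre}, $Z$ is the scheme of pairs $R\subset N$, where $N$ is
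Lagrangian and $R=\langle f,g\rangle$ is a point of
\[
S=\{\,([f],[g])\in\PP(B_1)\times\PP(B_2)\mid\alpha(f,g)=\beta(f,g)=0\,\}.
\]
The Lagrangian subspaces containing $R$ form the pencil
$R\subset N\subset R^\beta$, where $R^\beta$ is the $\beta$-orthogonal of $R$.
Hence $Z=\PP_S(\cR^\beta/\cR)$, where $\cR$ is the tautological bundle, and the
fibers map to lines.

In the coordinates $f=f_1x_1+f_2x_2+f_3x_3$ and $g=g_1x_6+g_2x_5+g_3x_4$ the
equations of $S$ are
\begin{equation}\label{eq:s}
f_1g_1+f_2g_2+f_3g_3=K_1f_1g_1+K_2f_2g_2+K_3f_3g_3=0,
\end{equation}
or equivalently
\[
\frac{f_1g_1}{K_2-K_3}=\frac{f_2g_2}{K_3-K_1}=\frac{f_3g_3}{K_1-K_2}.
\]
Up to rescaling the $g_i$, these are the standard equations of the blowup of
$\PP(B_1)$ at the three coordinate points, as one sees by eliminating $g_i$ over
the chart $f_i=1$.
\end{proof}

\begin{lemma}\label{lemma:injective}
The map $Z\to\BX$ is injective on closed points.
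\end{lemma}

\begin{proof}
Suppose that a $\beta$-Lagrangian subspace $N$ contains the subspaces
$\langle f,g\rangle$ and $\langle f',g'\rangle$ given by two distinct points of
$S$. Then $N=\langle f,f'\rangle\oplus\langle g,g'\rangle$, so one summand has
dimension $1$ and the other has dimension $2$. The two cases are symmetric, so
let $f=f'$. The equations \eqref{eq:s}, as linear equations in $g$, then have
two independent solutions, so they are proportional. As the $K_i$ are distinct,
only one coordinate $f_i$ is nonzero. Hence $\langle g,g'\rangle=\{g_i=0\}$ is
spanned by two of $x_4,x_5,x_6$. By \eqref{eq:beta} the value of $\beta$ on these
two vectors is $\pm M_j\ne0$ for some $j$, so $N$ is not Lagrangian.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}

On $\BX$ the form $\lambda$ gives a pairing
\[
\bw3\cU_4\otimes(W/\cU_4)\to\cO_{\BX}
\]
of bundles of ranks $4$ and $3$. A line in $\bw3U_4$ is $\bw3U_3$ for a unique
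$U_3\subset U_4$, and it lies in the left kernel exactly when $\lambda$
annihilates $U_3$. A line $U_5/U_4$ lies in the right kernel exactly when
$\lambda$ vanishes on $\bw3U_4\wedge U_5=\bw4U_5$. So the kernel schemes are
$\tX$ and $Z$. By Lemmas~\ref{lemma:z} and~\ref{lemma:injective} we can apply
Lemma~\ref{lemma:kernels} with $n=5$. Thus $Z$ is embedded in $\BX$, and $\bpi$
is the blowup with center $Z$. The fivefold $\BX$ is smooth by
Assumption~\ref{as:4} and connected as an ample divisor, so $\tX$ is a smooth
irreducible projective fivefold.

On $X$ the form $\mu$ gives a pairing
\[
(W/\cU_3)\otimes\cU_3\to\cO_X,
\]
again of bundles of ranks $4$ and $3$. A line $U_4/U_3$ lies in the left kernel
exactly when $\mu$ vanishes on $U_4\wedge U_3=\bw2U_4$. A line in $U_3$ lies in
the right kernel exactly when it equals $\Ker\mu=\kk e_0$. So the kernel schemes
are $\tX$ and $F\subset X$, and $F$ is a smooth threefold by Lemma~\ref{lemma:f}.
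As $X$ is locally defined by $3+4$ equations in the $12$-dimensional $\Gr(3,W)$,
all its components have dimension at least $5$. By Lemma~\ref{lemma:kernels},
$X$ is smooth along $F$, and $\pi$ is the blowup with center $F$. Finally,
$X\smallsetminus F$ is isomorphic to an open subscheme of $\tX$, so $X=\pi(\tX)$
is a smooth irreducible fivefold. Taking $E=\pi^{-1}(F)$ and $\BE=\bpi^{-1}(Z)$
completes the diagram. \qed

\section{Smoothness of the hyperplane section}\label{section:smooth}

\begin{proposition}
Assumptions~\ref{as:1}--\ref{as:3} imply Assumption~\ref{as:4}. In particular,
they suffice for Theorem~\ref{theorem:main}.
\end{proposition}

\begin{proof}
Let $L=\langle u_1,u_2,u_3\rangle\subset\BW$ be a closed point of $\BX$; we read
indices modulo $3$. Since $\blam|_L=0$ and $L^\perp=\mu(L,-)$, we can write
\[
\blam(u_{i+1},u_{i+2},-)=\sum_jc_{ij}\,\mu(u_j,-).
\]
A deformation $u_i+\varepsilon\delta_i$ of $L$ is Lagrangian to first order if
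and only if the matrix $s_{ij}=\mu(u_j,\delta_i)$ is symmetric, and every
symmetric matrix occurs. The derivative of $\blam(u_1,u_2,u_3)$ along this
deformation is $\sum c_{ij}s_{ij}$.

Suppose that all these derivatives vanish. Then $(c_{ij})$ is skew-symmetric, so
the linear form $h$ on $L$ with $h(u_i)=c_{i+1,i+2}$ satisfies
\[
\blam(v,u,-)=h(u)\,\mu(v,-)-h(v)\,\mu(u,-)
\qquad\text{for all $u,v\in L$.}
\]
Choose a $2$-subspace $P\subset\Ker h$ and a vector $u\in L\smallsetminus P$.
Then $\blam$ annihilates $P$, so $P=\langle a_1,a_2\rangle$ with $a_i\in A_i$ by
Lemma~\ref{lemma:segre}, and
\[
\blam(a_i,u,-)=h(u)\,\mu(a_i,-),\qquad i=1,2.
\]
For $i=1$ the left side vanishes on $A_2$, while $\mu(a_1,-)$ does not, by
Lemma~\ref{lemma:dual}$(b)$. Hence $h(u)=0$, and so $\blam(a_i,u,-)=0$ for
$i=1,2$. This says that the $A_i$-component of $u$ is a multiple of $a_i$.
Therefore $u\in P$, a contradiction.
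\end{proof}

\begin{thebibliography}{Kuz26}

\bibitem[Fat]{Fat}
E.~Fatighenti, \emph{Topics on Fano varieties of K3 type}, arXiv:2206.06204.

\bibitem[JL]{JL}
Q.~Jiang and N.~C.~Leung, \emph{Derived category of projectivizations and
flops}, arXiv:1811.12525.

\bibitem[K\"uc]{Kuc}
O.~K\"uchle, \emph{On Fano 4-folds of index 1 and homogeneous vector bundles
over Grassmannians}, Math. Z. \textbf{218} (1995), 563--575.

\bibitem[Kuz16]{K}
A.~Kuznetsov, \emph{K\"uchle fivefolds of type c5}, Math. Z. \textbf{284}
(2016), 1245--1278. Statements are numbered as in arXiv:1603.03161.

\bibitem[Kuz26]{K26}
A.~Kuznetsov, \emph{The odd biisotropic symplectic Grassmannian
$\mathrm{S_2Gr}(3,7)$}, arXiv:2611.07079.

\bibitem[SK]{SK}
M.~Sato and T.~Kimura, \emph{A classification of irreducible prehomogeneous
vector spaces and their relative invariants}, Nagoya Math. J. \textbf{65}
(1977), 1--155.

\end{thebibliography}

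\end{document}
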